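\documentclass[12pt,letterpaper]{article}
\usepackage{latexsym,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\biex}{\mathrm{biex}}
\numberwithin{equation}{section}
\def\eps{\varepsilon}

\title{Minimum $H$-Decompositions for Almost All Graphs $H$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\phi(n,H)$ be the least number of parts that always suffices to partition the edges of an $n$-vertex graph into copies of $H$ and single edges. Pikhurko and Sousa conjectured in 2007 that $\phi(n,H)$ equals the Tur\'an number $\ex(n,H)$ whenever $H$ is not bipartite and $n$ is large. We prove this conjecture for almost all graphs $H$: it holds for every sufficiently large $H$ with independence number at most $v(H)^{1/20}$. We also prove it for every non-bipartite $H$ that has a vertex whose deletion lowers the chromatic number. For general $H$, we improve the bound on $\phi(n,H)-\ex(n,H)$ that follows from the work of Allen, B\"ottcher and Person. The proofs do not require the value of $\ex(n,H)$.
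\end{abstract}

\section{Introduction}\label{intro}

We consider finite simple graphs. The order, size, chromatic number and independence number of a graph $H$ are written $v(H)$, $e(H)$, $\chi(H)$ and $\alpha(H)$.

Fix a graph $H$ with at least one edge. An \emph{$H$-decomposition} of a graph $G$ splits $E(G)$ into copies of $H$ and single edges, and $\phi(G,H)$ is the fewest parts that such a decomposition can have. A \emph{packing} is a family of pairwise edge-disjoint copies of $H$. If $\nu_H(G)$ is the largest size of a packing in $G$, then
$$
\phi(G,H)=e(G)-(e(H)-1)\,\nu_H(G).
$$
The object of this paper is the function
$$
\phi(n,H)=\max\{\phi(G,H)\mid v(G)=n\}.
$$

Write $\ex(n,H)$ for the largest size of an $H$-free graph of order $n$, and $t_p(n)$ for the size of the balanced complete $p$-partite graph of order $n$. An $H$-free graph can only be split into single edges, so $\phi(n,H)\ge\ex(n,H)$. Equality was proved for the triangle by Erd\H os, Goodman and P\'osa~\cite{EGP}, and for all larger cliques by Bollob\'as~\cite{B76}. Liu, Pikhurko and Sousa~\cite{LPS} obtained the analogous result for monochromatic cliques in large edge-coloured graphs. For arbitrary $H$, Pikhurko and Sousa proved an asymptotic formula and conjectured the exact answer.

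\begin{thm}\label{PSthm}\textup{\cite{PS}}
If $\chi(H)=p+1\ge3$, then $\phi(n,H)=t_p(n)+o(n^2)$.
\end{thm}

\begin{conj}\label{PSconj}\textup{\cite{PS}}
If $\chi(H)\ge3$, then $\phi(n,H)=\ex(n,H)$ for all sufficiently large $n$.
\end{conj}

In other words, a large graph with $\ex(n,H)+m$ edges should contain at least $m/(e(H)-1)$ edge-disjoint copies of $H$, whereas a greedy argument gives $m/e(H)$.

Call $H$ \emph{edge-critical} if deleting some edge lowers its chromatic number, and \emph{vertex-critical} if deleting some vertex does. After Sousa~\cite{S05,S11} had treated several examples, \"Ozkahya and Person settled the edge-critical case.

\begin{thm}\label{OPthm}\textup{\cite{OP}}
If $H$ is edge-critical, $\chi(H)=p+1\ge3$ and $n$ is large, then $\phi(n,H)=\ex(n,H)=t_p(n)$, and the maximum is attained only by the balanced complete $p$-partite graph.
\end{thm}

The conjecture has since been verified for triangles sharing a vertex by Liu and Sousa~\cite{LS}, and for equal cliques or odd cycles sharing a vertex by Hou, Qiu and Liu~\cite{HQL1,HQL2}. All these graphs are vertex-critical, and in each case the value of $\ex(n,H)$ is known. As noted in~\cite{ABP}, our ignorance of $\ex(n,H)$ is an obstacle to going further.

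For general $H$, the strongest earlier result known to us is due to Allen, B\"ottcher and Person. The \emph{decomposition family} $\mathcal F_H$ consists of the subgraphs of $H$ induced by two colour classes of a proper $\chi(H)$-colouring. Let $\biex(n,H)$ be the largest size of a graph of order $n$ that contains no member of $\mathcal F_H$.

\begin{thm}\label{ABPthm}\textup{\cite{ABP}}
If $\chi(H)=p+1\ge3$, then there are $c,C>0$ such that, for large $n$,
$$
t_p(n)+c\cdot\biex(n,H)\le\ex(n,H)\le\phi(n,H)\le t_p(n)+C\cdot\biex(n,H).
$$
\end{thm}

Here we compare $\phi(n,H)$ with $\ex(n,H)$ directly, without computing either. Our main result is the following.

\begin{thm}\label{main}
There is $v_0$ with the following property. If $v(H)\ge v_0$ and $\alpha(H)\le v(H)^{1/20}$, then, for all $n\ge n_0(H)$,
$$
\phi(n,H)=\ex(n,H).
$$

Moreover, the graphs attaining $\phi(n,H)$ are exactly the $H$-free graphs of order $n$ with $\ex(n,H)$ edges.
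\end{thm}

The same method gives a second exact result, which contains all the cases of Conjecture~\ref{PSconj} listed above. It applies, for example, to every non-bipartite graph with a vertex adjacent to all others.

\begin{thm}\label{vc}
The conclusions of Theorem~\ref{main} hold for every vertex-critical graph $H$ with $\chi(H)\ge3$.
\end{thm}

For the remaining graphs we obtain a smaller error term. By the K\H ov\'ari--S\'os--Tur\'an theorem~\cite{KST}, every $H$ with $\chi(H)\ge3$ satisfies the hypothesis below for some $\beta<1$.

\begin{thm}\label{error}
Let $\chi(H)\ge3$ and $0\le\beta<1$. If $\biex(n,H)=O(n^{1+\beta})$, then
$$
\phi(n,H)=\ex(n,H)+O\big(n^{2/(2-\beta)}\big).
$$
\end{thm}

Theorem~\ref{ABPthm} gives the error $O(n^{1+\beta})$, and $2/(2-\beta)<1+\beta$ for $0<\beta<1$. In particular, if $\biex(n,H)=n^{1+\beta+o(1)}$ with $\beta>0$, then $\phi(n,H)-t_p(n)$ and $\ex(n,H)-t_p(n)$ are asymptotically equal.

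Almost all graphs on $v$ vertices have independence number at most $2\log_2v$. Hence Theorem~\ref{main} has the following consequence.

\begin{cor}
Conjecture~\ref{PSconj} holds for a proportion $1-o(1)$ of the graphs $H$ on $v$ labelled vertices, as $v\to\infty$. It also holds for the complete $r$-partite graph with parts of size $t$ whenever $r\ge\max\{t^{19},v_0\}$.
\end{cor}

Section~\ref{tools} develops the common tools and proves Theorem~\ref{vc}. Theorems~\ref{main} and~\ref{error} are proved in Sections~\ref{mainsect} and~\ref{errorsect}.

\section{Proof of Theorem \ref{vc}}\label{tools}

Until the last paragraphs of this section, $H$ is an arbitrary graph with $\chi(H)=p+1\ge3$. Put $v=v(H)$ and $h=e(H)$, and abbreviate $\phi(F,H)$ and $\nu_H(F)$ to $\phi(F)$ and $\nu(F)$. We may assume that $H$ has no isolated vertices: deleting them changes none of our functions for large $n$, and it preserves the hypotheses of the theorems (after increasing $v_0$). By Theorem~\ref{OPthm}, we may also assume that $H$ is not edge-critical.

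Fix a proper colouring of $H$ with classes $C_0,\dots,C_p$ in which $\sigma=|C_0|$ is as small as possible. Thus $H$ is vertex-critical exactly when $\sigma=1$. In any proper $(p+1)$-colouring, each class has a vertex with neighbours in all the other classes. In particular, every member of $\mathcal F_H$ has at most $h-2$ edges.

Asymptotic notation refers to $n\to\infty$ with $H$ fixed, and is uniform over the graphs, vertices and packings considered. We use the following stability result of \"Ozkahya and Person; see also~\cite[Lemma~5]{ABP}.

\begin{thm}\label{stab}\textup{\cite{OP}}
Let $\chi(H)=p+1\ge3$ and $H\ne K_{p+1}$. Every graph $G$ of order $n$ with $\phi(G)\ge t_p(n)$ has a partition into $p$ vertex classes that contain $o(n^2)$ edges in total.
\end{thm}

Since such a graph has at least $t_p(n)$ edges, each class has $n/p+o(n)$ vertices, and all but $o(n^2)$ pairs from different classes are edges.

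Let $g(n)=\phi(n,H)-\ex(n,H)$, so that $0\le g(n)=o(n^2)$. Our first lemma is a form of the usual reduction to large minimum degree.

\begin{lm}\label{order}
For each $n$ we can choose $n'=n-o(n)$ such that either $n'=n$ or $g(n')>g(n)$, and such that, for every fixed $s\ge1$,
\begin{equation}\label{eq:step}
\phi(n'-s,H)\le\phi(n',H)-s(1-1/p)n'+o(n).
\end{equation}
\end{lm}

\begin{proof}
Take an $H$-free graph with $k$ vertices and $\ex(k,H)$ edges. By Theorem~\ref{stab}, some $v$ of its vertices have at least $(1-1/p)k-o(k)$ common neighbours. Join a new vertex to these common neighbours. The graph stays $H$-free, because in a copy of $H$ the new vertex could be exchanged for one of the $v$ vertices. Hence
$$
\ex(k+1,H)\ge\ex(k,H)+(1-1/p)k-o(k).
$$

Choose $\eps=\eps(n)>0$ tending to $0$ with $g(k)\le\eps^2n^2$ for all $k\le n$. Let $n'$ maximise $g(k)+\eps nk$ over $k\le n$. Then $g(n')\ge g(n)+\eps n(n-n')$, which gives $n-n'\le\eps n$ and the stated alternative. Also $g(n'-s)\le g(n')+s\eps n$. Together with the displayed inequality, this gives (\ref{eq:step}).
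\end{proof}

Let $G$ be any graph of order $n'$ with $\phi(G)=\phi(n',H)$, and put $\nu=\nu(G)$. Removing a maximum packing leaves an $H$-free graph with $\phi(G)-\nu$ edges, so
\begin{equation}\label{eq:g}
g(n)\le g(n')\le\nu.
\end{equation}
For Theorems~\ref{main} and~\ref{vc} it suffices to show that $\nu=0$. Indeed, then $g(n')=0$, so $n'=n$, and every graph attaining $\phi(n,H)$ is $H$-free. From now on we write $n$ in place of $n'$.

Let $V=V(G)$ and $N=n/p$. Choose a partition of $V$ into \emph{parts} $V_1,\dots,V_p$ with as few edges inside the parts as possible. A pair of vertices is \emph{internal} if it lies inside a part, and \emph{crossing} otherwise. A crossing pair that is not an edge of $G$ is \emph{missing}. By Theorem~\ref{stab}, each part has $N+o(n)$ vertices, and there are $o(n^2)$ internal edges and missing pairs. Every copy of $H$ has an internal edge, so $\nu=o(n^2)$.

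Let $i(x)$ and $m(x)$ count the internal edges and the missing pairs at a vertex $x$. By the choice of the partition, $x$ has at least $i(x)$ neighbours in every part. If $x\in V_j$, then
$$
d_G(x)=|V\setminus V_j|+i(x)-m(x)=n-N+i(x)-m(x)+o(n).
$$

The extremality of $G$ gives two inequalities. For every $F\subseteq E(G)$ we have $\phi(G-F)\le\phi(G)$, that is,
\begin{equation}\label{eq:edges}
(h-1)(\nu-\nu(G-F))\le|F|.
\end{equation}
For every $S\subseteq V$ of bounded size, (\ref{eq:step}) applied to $G-S$ gives
\begin{equation}\label{eq:vertices}
(h-1)(\nu-\nu(G-S))\le\sum_{x\in S}(i(x)-m(x))+o(n).
\end{equation}
In particular, $m(x)\le i(x)+o(n)$ for every $x\in V$.

We shall need packings in slightly altered graphs. A \emph{variant} of $G$ is a graph $G^+$ with $\nu(G^+)\le\nu+1$, obtained from $G$ by deleting at most $n/\log n$ edges and adding one vertex $x^*$ with an arbitrary neighbourhood. When $x^*$ is isolated we ignore it; thus $G$ itself is a variant. Given a packing in $G^+$, an edge of $G^+$ is \emph{free} if the packing does not use it. Only $o(n^2)$ crossing pairs fail to be free edges. A random choice therefore gives the following fact.
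\begin{itemize}
\item[$(*)$] Any sets $U_l\subseteq V_l$ of size $\Omega(n)$, for $1\le l\le p$, have subsets of size $v$ between which all crossing pairs are free edges.
\end{itemize}

Next we bound the number of vertices with large internal degree, following the argument of~\cite[Lemma~7]{ABP}. For a set $S\subseteq V$ of bounded size, the \emph{$S$-process} starts with a maximum packing of $G-S$. For as long as possible, it extends the packing by a copy of $H$ in $G$ that has $C_0$ in $S$ and $C_l$ in $V_l\setminus S$ for each $l\ge1$. At any time, let $\rho(x,l)$ be the proportion of $V_l\setminus S$ joined to $x$ by free edges, and let
$$
\Sigma=\sum_{x\in S}\prod_{l=1}^p\rho(x,l).
$$

\begin{lm}\label{process}
If the $S$-process adds $k$ copies, then $(h-1)k\le\sum_{x\in S}i(x)+o(n)$. At its end we have $\Sigma\le\sigma-1+o(1)$.
\end{lm}

\begin{proof}
The first claim follows from (\ref{eq:vertices}). Suppose that $\Sigma\ge\sigma-1+\zeta$ for a fixed $\zeta>0$. Choose a random vertex from each $V_l\setminus S$. The expected number of vertices of $S$ joined to all the chosen vertices by free edges is $\Sigma$, so this number is at least $\sigma$ with probability at least $\zeta/|S|$. Hence some $\sigma$ vertices of $S$ have $\Omega(n)$ common neighbours along free edges in every part. By $(*)$, the process can continue.
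\end{proof}

\begin{lm}\label{heavy}
For each fixed $\eta>0$, only $O(1)$ vertices satisfy $i(x)\ge\eta n$. If $\sigma=1$, then there are none for large $n$.
\end{lm}

\begin{proof}
Put $\theta=\eta/(4h)$, $K=\lceil(\sigma-1)\theta^{-p}\rceil$ and $s=\max\{1,\lceil4hK/\eta\rceil\}$. Suppose that $S$ consists of $s$ such vertices, and let $I=\sum_{x\in S}i(x)\ge s\eta n$. Run the $S$-process, and let $k$ be the number of copies added.

By Lemma~\ref{process}, at the end at most $K$ vertices $x\in S$ have $\rho(x,l)\ge\theta$ for all $l$. For each other $x\in S$, choose one $l$ with $\rho(x,l)<\theta$, and mark the used edges from $x$ to $V_l$. There are at least $i(x)-\theta n-s$ of them.

An added copy has at most $h-2$ marked edges. Indeed, it has an edge between $C_1$ and $C_2$, and some vertex of $C_0$ has neighbours in both of these classes. Therefore
$$
(h-2)k\ge I-s\theta n-Kn-s^2\ge\Big(1-\frac1{2h}\Big)I-s^2.
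$$
This gives $(h-1)k\ge\frac{h-3/2}{h-2}I-O(1)$, contrary to Lemma~\ref{process}. Finally, $s=1$ when $\sigma=1$.
\end{proof}

Fix $\eta=1/(10pv^2)$ and let $Y_0=\{x\in V\mid i(x)\ge\eta n\}$. Then $|Y_0|=O(1)$.

Consider a packing in a variant of $G$. For $x\in V$, let $\ell(x)$ be the number of its copies that contain $x$, and let $b(x)$ be the number of crossing pairs at $x$ that are not free edges. The packing is \emph{balanced} if it has maximum size and, subject to this, minimises $\sum_{x\in V}\ell(x)^2$. Suppose that $x\in V$ lies in a copy $P$ of a balanced packing, and that $z\in V\setminus V(P)$ is joined by free edges to all neighbours of $x$ in $P$. We could exchange $x$ for $z$ in $P$, so
\begin{equation}\label{eq:swap}
\ell(x)\le\ell(z)+1.
\end{equation}

\begin{lm}\label{load}
For every balanced packing $\mathcal P$ in a variant $G^+$, and every $x\in V$,
\begin{enumerate}
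\item[(a)] $\ell(x)\le i(x)+O(1+\nu/n)$;
\item[(b)] $\sum_{P\in\mathcal P,\,x\in V(P)}(d_P(x)-1)\le i(x)+o(n)$;
\item[(c)] $b(x)\le3i(x)+o(n)$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) Let $x\in V_j$, and let $Y_1=\{y\in V\mid\ell(y)\ge\eta n\}$. We have $|Y_1|=O(1+\nu/n)$. At most $i(x)+|Y_0|+|Y_1|+1$ copies use an edge from $x$ to $V_j\cup Y_0\cup Y_1\cup\{x^*\}$. If there is no other copy through $x$, we are done.

Otherwise, let $P$ be another one. Each neighbour $y$ of $x$ in $P$ lies outside $V_j$ and satisfies
$$
b(y)\le m(y)+v\ell(y)+o(n)\le(v+1)\eta n+o(n).
$$
So at least $N/2$ vertices $z\in V_j\setminus V(P)$ are joined to all these neighbours by free edges. One of them has $\ell(z)\le2v(\nu+1)/N$, and (\ref{eq:swap}) applies.

(b) All sums here run over the copies in $\mathcal P$ that contain $x$. Remove the edges of these copies from $G^+$, and then delete $x$ and $x^*$. The resulting graph $F$ has order $n-1$, and
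$$
\nu(F)\le\nu+1-\ell(x),\qquad e(F)\ge e(G)-d_G(x)-\sum_P(h-d_P(x))-o(n).
$$
Hence $\phi(F)\ge\phi(G)-d_G(x)+\sum_P(d_P(x)-1)-o(n)$. On the other hand, $\phi(F)\le\phi(G)-(n-N)+o(n)$ by (\ref{eq:step}). The claim follows since $d_G(x)\le n-N+i(x)+o(n)$.

(c) By (a) and (b), the packing uses at most $2i(x)+o(n)$ edges at $x$. Now add $m(x)\le i(x)+o(n)$ and the $o(n)$ deleted edges.
\end{proof}

We now describe pieces of $H$ whose completion needs only crossing edges. Suppose that $f:V(H)\to\{1,\dots,p\}$ and $R\subseteq V(H)$ are such that $e(H[R])\le h-2$ and every edge $uu'$ of $H$ with $f(u)=f(u')$ lies inside $R$. A copy of $H[R]$ in $G$ that places each $u\in R$ in $V_{f(u)}$ is called a \emph{seed}. For example, a copy of a member of $\mathcal F_H$ inside a part is a seed.

\begin{lm}\label{seed}
Every seed $J$ satisfies $\sum_{x\in V(J)}i(x)\ge N/10$. In particular, every seed meets $Y_0$.
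\end{lm}

\begin{proof}
Suppose that the sum is smaller, and take a balanced packing of $G-E(J)$. By (\ref{eq:edges}), it has $\nu$ copies. By Lemma~\ref{load}(c), each part $V_l$ has at least $N/2$ vertices outside $J$ that are joined by free edges to all of $V(J)\setminus V_l$. Apply $(*)$ to these sets, and place each $u\notin R$ in the resulting subset of $V_{f(u)}$. This extends $J$ to a copy of $H$ edge-disjoint from the packing, a contradiction. The last claim holds because $v\eta n<N/10$.
\end{proof}

The last tool adapts the symmetrisation method of Zykov~\cite{Z} and Simonovits~\cite{S68} to packings. Call a set $Z\subseteq V\setminus V_j$ \emph{safe for $V_j$} if, for every balanced packing in every variant, any set of at most $v$ vertices of $Z$ has more than $v$ common neighbours in $V_j$ along free edges. By Lemma~\ref{load}(c), this holds whenever the sum of $i(x)$ over any such set is at most $N/10$. In particular, $V\setminus(V_j\cup Y_0)$ is safe for $V_j$.

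\begin{lm}\label{twin}
Let $Z$ be safe for $V_j$, and let $x\in V_j$.
\begin{enumerate}
\item[(a)] We have $m(x)\le i(x)+|V\setminus(V_j\cup Z)|$.
\item[(b)] If $Z=V\setminus V_j$ and $x$ lies in a copy $P$ of $H$ in $G$, then $i(x)\ge d_P(x)-1$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $G_0=G$ in (a), and $G_0=G-E(P)$ in (b). Add a vertex $x^*$ to $G_0$, and join it to the vertices of $Z$ one at a time. We claim that the packing number never increases.

Otherwise, let $e$ be the first edge that increases it, and let $G^+$ be the graph just after $e$ is added. Then $\nu(G^+)=\nu(G_0)+1$, so $G^+$ is a variant. A balanced packing of $G^+$ must use $e$, say in the copy $Q$. As $Z$ is safe, we can exchange $x^*$ in $Q$ for a vertex of $V_j\setminus V(Q)$, using free edges. The new packing has the same size and avoids $e$, a contradiction.

After adding all the edges, delete $x$. We obtain a graph $G'$ of order $n$ with $\nu(G')\le\nu(G_0)$, and $\phi(G')\le\phi(G)$ by extremality. In (a) this implies $e(G')\le e(G)$, that is, $|Z|\le d_G(x)$, as required. In (b) we have $\nu(G')\le\nu-1$ and
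$$
e(G')=e(G)-i(x)+m(x)-(h-d_P(x)).
$$
Thus $\phi(G')\ge\phi(G)-i(x)+d_P(x)-1$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{vc}]
Now $C_0=\{u\}$, and $Y_0=\emptyset$ by Lemma~\ref{heavy}. Therefore $G$ has no seed, and $V\setminus V_j$ is safe for $V_j$ for every $j$.

Let $\Delta\ge1$ be the least number of neighbours that $u$ has in one of the classes $C_1,\dots,C_p$. Then $d_H(u)\ge p\Delta\ge2\Delta$ and $\Delta\le h-2$. A star with $\Delta$ edges inside a part would be a seed: take $R$ to consist of $u$ and its neighbours in that class. Hence $i(x)\le\Delta-1$ for all $x\in V$.

If $G$ contained a copy of $H$, with $u$ placed at $x$, then Lemma~\ref{twin}(b) would give $i(x)\ge2\Delta-1\ge\Delta$. So $\nu=0$, as required.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainsect}

We keep the notation of Section~\ref{tools} and put $a=\lfloor v^{1/20}\rfloor$. By the choice of $v_0$, we may assume that $a$ exceeds any given absolute constant. Every colour class of $H$ has at most $a$ vertices, and
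$$
a^{20}\le v\le2a^{20},\qquad p+1\ge a^{19},\qquad h\ge\binom{p+1}2\ge a^{38}/3.
$$

Suppose, for a contradiction, that $G$ contains a copy of $H$. We shall show that most parts contain internal stars, and then combine stars from different parts into a seed that violates Lemma~\ref{seed}. Throughout this section, a \emph{star} means a copy of $K_{1,a}$ inside a part.

Let $Y$ consist of $a^{22}$ vertices with the largest values of $i(x)$.

\begin{lm}\label{mass}
We have $\sum_{y\in Y}i(y)\le6aN$.
\end{lm}

\begin{proof}
Denote the sum by $I$, and run the $Y$-process. Consider its start, and let $y\in Y\cap V_j$. Write $\rho=\rho(y,j)=i(y)/N+o(1)$, and $r_l=1-\rho(y,l)$ for $l\ne j$. The choice of the partition gives $r_l\le1-\rho+o(1)$. The inequality $m(y)\le i(y)+o(n)$ gives $\sum_{l\ne j}r_l\le\rho+o(1)$. So each $r_l$ is at most $1/2+o(1)$, and their sum is at most $1+o(1)$. Since $1-t\ge4^{-t}$ for $0\le t\le1/2$, we get $\prod_{l\ne j}(1-r_l)\ge1/4-o(1)$. Thus initially $\Sigma\ge I/(4N)-o(1)$.

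Each added copy uses at most $av$ edges at $Y$, so it lowers $\Sigma$ by at most $2av/N$. At the end, $\Sigma<a$. As $h-1\ge40av$, Lemma~\ref{process} yields
$$
20N\Big(\frac I{4N}-a\Big)\le I+o(n).
$$
Hence $I\le5aN+o(n)$.
\end{proof}

It follows that $i(x)\le6N/a^{21}$ for $x\notin Y$. So $V\setminus(V_j\cup Y)$ is safe for $V_j$, and Lemma~\ref{twin}(a) gives
\begin{equation}\label{eq:weak}
m(x)\le i(x)+a^{22}\qquad\mbox{for all }x\in V.
\end{equation}

\begin{lm}\label{move}
The following hold for every balanced packing in a variant of $G$.
\begin{enumerate}
\item[(a)] If $S\subseteq V$ and $|S|<p/2$, then there are at least two parts in each of which $S$ has at least $N/3$ common neighbours along free edges.
\item[(b)] Every $y\in V$ satisfies $\ell(y)\le3i(y)/p+o(n)$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) As $|S|\le|Y|$, Lemmas~\ref{load}(c) and~\ref{mass} give $\sum_{x\in S}b(x)\le18aN+o(n)$. More than $p/2$ parts are disjoint from $S$. At most $37a$ of them contain more than $N/2$ vertices that fail to be joined to all of $S$ by free edges.

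(b) Suppose that the packing has a copy $P$ through $y$ with $d_P(y)<p/2$ and $yx^*\notin E(P)$. Apply (a) to the neighbours of $y$ in $P$. Among the common neighbours obtained, some $z\notin V(P)$ has $\ell(z)=o(n)$, since the packing has $o(n^2)$ copies. Then $\ell(y)=o(n)$ by (\ref{eq:swap}). If there is no such $P$, then Lemma~\ref{load}(b) gives $(\ell(y)-1)(p/2-1)\le i(y)+o(n)$.
\end{proof}

Call a part $V_j$ \emph{good} if
\begin{itemize}
\item[(i)] there are at most $N/10$ missing pairs between $V_j$ and $Y\setminus V_j$, and
\item[(ii)] $i(x)\le N/a^3$ for every $x\in V_j$.
\end{itemize}
By Lemma~\ref{mass}, condition (i) fails for at most $61a$ parts and condition (ii) for at most $6a^4$ parts. So at least $a^{19}/2$ parts are good.

A \emph{constellation} consists of $a$ stars, in distinct good parts, such that no missing pair joins a leaf of one star to a vertex of another.

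\begin{lm}\label{forbid}
No good part contains $K_{a,a}$, and there is no constellation.
\end{lm}

\begin{proof}
A copy of $K_{a,a}$ contains $H[C_0\cup C_1]$, so it contains a seed. Given a constellation, place $C_0$ on the centres of $\sigma$ of its stars, and place $C_1,\dots,C_\sigma$ on the leaves of these stars, one class to a star. Assign the remaining classes to the remaining parts. This too gives a seed, as it has at most $2a^2$ vertices and at most $2a^4\le h-2$ edges. In both cases, by (ii), the sum of $i(x)$ over the seed is at most $2N/a$, contrary to Lemma~\ref{seed}.
\end{proof}

\begin{lm}\label{select}
Suppose that each of $k\ge a$ good parts contains at least $M>0$ vertex-disjoint stars whose leaves satisfy $m(x)\le\mu$. Then $kM\le a^3\mu$.
\end{lm}

\begin{proof}
Choose $a$ of these parts at random, and in each choose one of the given stars at random. Conditional on one of the chosen stars, a specified vertex in another part lies in a chosen star with probability at most $a/(kM)$. There are $a^2$ chosen leaves. Hence the expected number of missing pairs between a chosen leaf and a chosen vertex is at most $a^3\mu/(kM)$. This must be at least $1$, as there is no constellation.
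\end{proof}

For a good part $V_j$, fix a largest family of vertex-disjoint stars in $V_j$. Let $q_j$ be its size and $X_j$ its vertex set. Then $|X_j|\le2aq_j$, and $G[V_j\setminus X_j]$ has maximum degree less than $a$. Call the good part \emph{thin} if $q_j\le a^{13}$, and \emph{thick} otherwise.

\begin{lm}\label{thin}
There are at most $3a^{17}$ thin parts.
\end{lm}

\begin{proof}
Let $V_j$ be thin. We first show that the whole of $V\setminus V_j$ is safe for $V_j$. The graph $G[V_j\setminus X_j]$ is $a$-colourable and $\alpha(H)\le a$. So a copy of $H$ in a variant has at most $|X_j|+a^2\le3a^{14}$ vertices in $V_j$.

Fix a balanced packing in a variant, and a set $S$ of at most $v$ vertices outside $V_j$. We count the pairs between $S$ and $V_j$ that are not free edges. By Lemma~\ref{load}(c), the vertices of $S\setminus Y$ lie in at most $36N/a+o(n)$ such pairs. The vertices of $S\cap Y$ lie in at most $N/10$ missing pairs, by (i), and in $o(n)$ deleted edges. By Lemmas~\ref{move}(b) and~\ref{mass}, the number of used edges from $S\cap Y$ to $V_j$ is at most
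$$
3a^{14}\sum_{y\in Y}\ell(y)\le\frac{54a^{15}N}p+o(n).
$$
The total is less than $N/2$, which proves that $V\setminus V_j$ is safe. By Lemma~\ref{twin}(a), we now have $m(x)\le i(x)$ for all $x\in V_j$.

Next we find a copy $P$ of $H$ in $G$ and a vertex $x\in V(P)\cap V_j$ with $d_P(x)\ge p/2$. Start with a copy that has as few vertices in $V_j$ as possible. None of them has degree less than $p/2$ in the copy, since Lemma~\ref{move}(a) would allow us to move it to another part. So we are done unless the copy avoids $V_j$. In that case, take a vertex of degree at least $p$ in the copy. As $V\setminus V_j$ is safe, we can exchange it for a vertex of $V_j$.

Lemma~\ref{twin}(b) gives $i(x)\ge p/2-1>|X_j|+a$. Thus $x$ is the centre of a star whose leaves lie outside $X_j$. Each of these leaves $y$ has $m(y)\le i(y)\le|X_j|+a\le3a^{14}$. The lemma follows from Lemma~\ref{select} with $M=1$ and $\mu=3a^{14}$.
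\end{proof}

To handle thick parts, we use the theorem of K\H ov\'ari, S\'os and Tur\'an~\cite{KST} in the following form: a $K_{a,a}$-free graph on $k$ vertices has at most $ak^{2-1/a}$ edges.

\begin{lm}\label{types}
Every thick part $V_j$ contains one of the following.
\begin{enumerate}
\item[(A)] A family of $a^7$ vertex-disjoint stars whose leaves satisfy $i(x)<2a$.
\item[(B)] A family of at least $q_j/a^2$ vertex-disjoint stars whose leaves satisfy $i(x)\le a^4q_j^{1-1/a}$, and all of whose vertices satisfy $i(x)\le q_j^{2a}$.
\end{enumerate}
\end{lm}

\begin{proof}
We work inside $G[V_j]$, which is $K_{a,a}$-free, and write $q=q_j$ and $X=X_j$. Call a vertex \emph{huge} if $i(x)>q^{2a}$. All huge vertices lie in $X$. At most $(a-1)\binom{|X|}a\le q^{3a/2}$ vertices outside $X$ have $a$ or more neighbours in $X$, and the other vertices outside $X$ have degree less than $2a$. So each huge vertex has at least $a^8$ neighbours of the latter kind. If there are at least $a^7$ huge vertices, then a greedy choice gives (A). Assume that there are fewer.

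Let $\Lambda=a^4q^{1-1/a}$ and $W=\{x\in V_j\mid i(x)>\Lambda\}$. Each vertex of $W\setminus X$ has at least $\Lambda/2$ neighbours in $X$. If there were $|X|$ such vertices, we would have $|X|\Lambda/2\le a(2|X|)^{2-1/a}$, and so $\Lambda\le16a^2q^{1-1/a}$, which is false. Therefore $|W|\le2|X|\le4aq$, and
\begin{equation}\label{eq:W}
e(G[W])\le16a^3q^{2-1/a}.
\end{equation}

Take a maximal family $\mathcal S$ of vertex-disjoint stars with all leaves outside $W$, and let $U$ be its vertex set. Suppose that $|\mathcal S|<q/(8a)$, so that $|U|<q/4$. At least $q/2$ of the original $q$ stars avoid $U$, and each of them meets $W$ by maximality. Thus $|W\setminus U|\ge q/2$. Again by maximality, each vertex of $W\setminus U$ has fewer than $a$ neighbours outside $W\cup U$. At most $q\Lambda/4$ edges meet $U\setminus W$. Consequently,
$$
2e(G[W])\ge\frac q2(\Lambda-a)-\frac{q\Lambda}4\ge\frac{q\Lambda}8=\frac{a^4q^{2-1/a}}8,
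$$
contrary to (\ref{eq:W}). So $|\mathcal S|\ge q/(8a)$. After discarding the stars that contain a huge vertex, at least $q/(8a)-a^7\ge q/a^2$ stars remain. This is (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{eq:weak}) and Lemma~\ref{select}, with $M=a^7$ and $\mu=2a^{22}$, at most $2a^{18}$ thick parts satisfy (A). There are at least $a^{19}/2$ good parts, of which at most $3a^{17}$ are thin. So at least $a^{18}$ thick parts satisfy (B). Relabel $a^{18}$ of them as $V_1,V_2,\dots$ with $q_1\le q_2\le\cdots$.

Put $B=a^{15}$. Apply Lemma~\ref{select} to $V_j,\dots,V_{j+B}$, using (\ref{eq:weak}) for the leaves. We obtain
$$
B\,\frac{q_j}{a^2}\le a^3\Big(a^{22}+a^4q_{j+B}^{1-1/a}\Big).
$$
Since $q_j>a^{13}$, this implies $q_{j+B}^{1-1/a}\ge q_j$. Iterating $a^2$ times and using $(1-1/a)^{-a^2}\ge e^a\ge4a$, we get
$$
q_{j+a^{17}}\ge q_j^{4a}
$$
whenever $j+a^{17}\le a^{18}$.

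Now visit the $a$ parts with indices $1,\,1+a^{17},\,\dots,\,1+(a-1)a^{17}$ in this order, choosing one star from the family (B) in each. Suppose that the last part visited was $V_j$. At most $2a^2$ vertices have been chosen so far, and each satisfies $m(x)\le2q_j^{2a}$ by (\ref{eq:weak}). So at most $4a^2q_j^{2a}$ stars of the next family are joined to a chosen vertex by a missing pair. That family has at least $q_j^{4a}/a^2$ stars, so we can choose one for which this does not happen.

The chosen stars form a constellation, contrary to Lemma~\ref{forbid}. Hence $\nu=0$, and the theorem is proved.
\end{proof}

\section{Proof of Theorem \ref{error}}\label{errorsect}

We return to the setting of Section~\ref{tools}, and put $D=n^{1/(2-\beta)}$. Then $n^\beta\le D=o(n/\log n)$ and $n\le D^2$. By (\ref{eq:g}), it suffices to prove that $\nu=O(D^2)$.

By Lemma~\ref{seed}, no graph $G[V_j\setminus Y_0]$ contains a member of $\mathcal F_H$. So $G$ has $O(n^{1+\beta})$ internal edges, and therefore $\nu/n=O(D)$. Lemma~\ref{load}(a) and Lemma~\ref{twin}(a) now give
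\begin{equation}\label{eq:fine}
\ell(x)\le i(x)+O(D)\qquad\mbox{and}\qquad m(x)\le i(x)+O(1)
\end{equation}
for every $x\in V$ and every balanced packing in a variant. Let $W=\{x\in V\mid i(x)>D\}$.

\begin{lm}\label{tail}
We have $|W|=O(D)$ and $\sum_{x\in W}i(x)=O(D^2)$.
\end{lm}

\begin{proof}
The vertices of $Y_0$ contribute $O(1)$ to $|W|$ and $O(n)$ to the sum. Let $W_j=(W\cap V_j)\setminus Y_0$, and suppose that $s=|W_j|\ge1$. Cover $V_j\setminus Y_0$ by at most $2n/s$ sets of size at most $s$. Each of them, together with $W_j$, spans $O(s^{1+\beta})$ edges. Hence
$$
sD\le\sum_{x\in W_j}i(x)=O(ns^\beta).
$$
As $n=D^{2-\beta}$, this gives $s=O(D)$, and then $ns^\beta=O(D^2)$.
\end{proof}

\begin{lm}\label{recombine}
The graph $G-W$ has only $O(D)$ vertex-disjoint copies of $H$.
\end{lm}

\begin{proof}
Suppose that it has $\lceil AD\rceil$ such copies, where $A$ is a large constant.

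We may assume that each copy has at least two crossing edges. Indeed, if a copy has at most one, then some vertex $x$ on one of its cycles meets no crossing edge of the copy. By (\ref{eq:fine}), the neighbours of $x$ in the copy have $N-o(n)$ common neighbours in any other part. Exchange $x$ for one of these that lies outside $W$ and outside all the copies.

Among the copies, choose $L\ge AD/p^v$ for which the map sending each vertex of $H$ to the index of its part is the same. Let $F$ be the set of their internal edges, so that $|F|\le(h-2)L$. Take a balanced packing of the variant $G-F$. No crossing edge was deleted, so (\ref{eq:fine}) gives $b(x)\le m(x)+v\ell(x)\le CD$ for all $x\notin W$. Here $C$ does not depend on $A$.

Cut each of the $L$ copies into $p$ (possibly empty) \emph{pieces}, one in each part. Two pieces in different parts \emph{conflict} if some pair between them is not a free edge. The pieces are vertex-disjoint, so each conflicts with at most $vCD$ others. As long as more than $pvCD$ unused pieces remain in each part, we can greedily choose one from each part with no conflicts. Together they contain a copy of $H$ whose internal edges lie in $F$ and whose crossing edges are free.

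This produces at least $L-pvCD$ vertex-disjoint copies, all edge-disjoint from the packing. By (\ref{eq:edges}),
$$
(h-1)(L-pvCD)\le|F|\le(h-2)L.
$$
So $L\le(h-1)pvCD$, which is false when $A$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{error}]
Let $U$ be the vertex set of a maximal family of vertex-disjoint copies of $H$ in $G-W$. By Lemma~\ref{recombine}, we have $|U|=O(D)$. Every copy of $H$ in $G$ meets $U\cup W$. For a balanced packing of $G$, (\ref{eq:fine}) and Lemma~\ref{tail} therefore give
$$
\nu\le\sum_{x\in U\cup W}\ell(x)\le\sum_{x\in U\cup W}i(x)+O(D)\,|U\cup W|=O(D^2),
$$
as required.
\end{proof}

\noindent\textbf{Remark.} The exponent $1/20$ in Theorem~\ref{main} has not been optimised. The results above do not decide Conjecture~\ref{PSconj} for every $H$. For instance, for the octahedron $K_{2,2,2}$ they give only $\phi(n,H)=\ex(n,H)+O(n^{4/3})$, while $\ex(n,H)-t_2(n)$ has order $n^{3/2}$.

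\end{document}
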